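\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\begin{document}
\begin{center}
{\bf GRAVITOMAGNETIC CHARGE OF A CONDUCTOR IN A\\
MAGNETIC FIELD: EXACT FORMULA AND OPTIMAL BOUND}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}
\centerline{\bf Abstract}
\medskip

The total charge $Q$ induced by a magnetic field on a grounded conductor of
any shape in a stationary space-time is found and is shown to obey
$Q^2/2C\le\beta^2W$, where $C$ is the capacitance, $W$ the stored energy and
$\beta<1$ the largest fractional Sagnac delay of a closed path in the
laboratory. The inequality holds to all orders in the rotation, and its
constant is the best possible in every such laboratory. The constant is
evaluated for the Kerr field and for the Earth, and the charge exchanged at the
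superconducting transition of a slowly rotating ellipsoid is obtained in closed
form.

\newpage

It has been known since Schiff~\cite{schiff} that a magnetic field gives rise
to electric charge in a rotating system. Ahmedov and Karim~\cite{ak}
calculated, to first order in the rotation, the resulting charge density inside
a conductor near a rotating mass. They proposed to detect its Lense--Thirring
part through the charge which flows at a superconducting transition. The local
equations in a stationary space-time, including those inside conductors and
superconductors, are now available without a weak-field
approximation~\cite{ll2,gw,mns}. Complete devices have been treated for slow
rotation: Brady's superconducting gyroscope and its
successors~\cite{brady,forgan}, electrostatic systems on the Earth~\cite{nv},
and rotating circuits~\cite{se}. To our knowledge it has not been determined
how far the effect can be amplified by the choice of apparatus. Here we settle
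this question. We pass from the bulk density of \cite{ak} to the measurable
charge, eq.~(\ref{Q}), prove the bound (\ref{main}) for all arrangements of
conductors, superconductors and windings, and show that its constant cannot be
lowered.

In a frame in which the apparatus is at rest, a stationary metric can be
written as
\begin{equation}
ds^2=\Lambda\left[-(dt-g_idx^i)^2+h_{ij}dx^idx^j\right],\qquad \Lambda>0 .
\label{metric}
\end{equation}
We use Heaviside--Lorentz units with $c=1$. Lengths, volumes and vector
operations refer to the optical metric $h_{ij}$. The laboratory is a compact,
connected, oriented region $U$ with Lipschitz boundary, on which the metric is
smooth. Light guided in either direction round a closed curve $\gamma$ of
length $\ell(\gamma)$ returns after the times
$T_\pm=\ell(\gamma)\pm\oint_\gamma\bv g\cdot d\bv x$. We define
\begin{equation}
\beta=\sup_\gamma\frac{T_+-T_-}{T_++T_-}
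=\sup_\gamma\frac{1}{\ell(\gamma)}\oint_\gamma\bv g\cdot d\bv x ,
\label{beta}
\end{equation}
where $\gamma$ runs over the piecewise smooth closed curves in the interior of
$U$. This number does not depend on the synchronization or the unit of $t$. It
also occurs in the causal theory of stationary space-times~\cite{harris}. We
assume $\beta<1$; for $\beta>1$ the laboratory contains closed timelike curves.

For matter at rest the material relations and the stationary Maxwell equations
take the exact form (see \cite{ll2,gw} for the vacuum case)
\begin{gather}
\bv D=\epsilon\bv E+\bv H\times\bv g,\qquad
\bv B=\mu\bv H+\bv g\times\bv E,\label{mat}\\
\bv E=-\nabla\phi,\quad \dive\bv B=0,\quad \curl\bv H=\bv j,\quad
\dive\bv D=\rho .\label{max}
\end{gather}
The apparatus consists of disjoint rigid conductors
${\cal M}_0,\dots,{\cal M}_n$, which are closed sets with Lipschitz boundaries.
The grounded enclosure ${\cal M}_0$ includes the wall $\partial U$. The rest of
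$U$ is an insulating gap $G$, in which $\rho=0$ and $\bv j=0$. The functions
$\epsilon$ and $\mu$ lie between positive constants, and $\epsilon\mu\ge1$ in
$G$. Currents flow without dissipation, so that $\phi$ has a constant value
$V_k$ on ${\cal M}_k$, with $V_0=0$. The leads are taken to be ideally thin.
As usual in linear response, the fields present when the apparatus is switched
off (contact potentials, the Schiff--Barnhill field, the London moment) are
subtracted, and the Hall voltage, which is quadratic in the currents, is
omitted.

Inside a conductor $\bv E=0$, and (\ref{mat}), (\ref{max}) give
\begin{equation}
\rho=\dive(\bv H\times\bv g)=\bv g\cdot\bv j-2\bv\Omega_c\cdot\bv H,\qquad
\bv\Omega_c\equiv\tfrac12\curl\bv g .
\label{rho}
\end{equation}
Here $\bv\Omega_c$ is the angular velocity of the conductor relative to local
gyroscopes, per unit $t$. For $\bv j=0$ the locally measured density, field and
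angular velocity are $\Lambda^{-3/2}\rho$, $\Lambda^{-1}\bv H$ and
$\Lambda^{-1/2}\bv\Omega_c$. The metric of \cite{ak}, which corotates with a
mass $M$ of angular velocity $\Omega$, has
\begin{equation}
\Lambda=N^2=1-\frac{2M}{r},\qquad
g_\varphi=\frac{\bar\omega r^2\sin^2\theta}{N^2},\qquad
\bar\omega=\Omega-\omega,\qquad\omega=\frac{2aM}{r^3}.
\label{slow}
\end{equation}
In terms of locally measured quantities (\ref{rho}) then reads
\[
\rho_0=2\left(\Omega+\frac\omega2-\frac{\bar\omega M}{r-2M}\right)
H^{\hat\theta}\sin\theta-\frac{2\bar\omega}{N}H^{\hat r}\cos\theta .
\]
For $\mu=1$, and after division by $4\pi c$ to restore Gaussian units, this is
eq.~(10) of \cite{ak} except for the term in $M/(r-2M)$. That term belongs with
the familiar geodetic and Thomas corrections.

A meter in the lead of ${\cal M}_k$ responds to the total charge $Q_k$, which
includes the surface charge and equals the flux of $\bv D$ out of
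${\cal M}_k$. Let $u_k$ equal $1$ on ${\cal M}_k$ and $0$ on the other
conductors, and satisfy $\dive(\epsilon\nabla u_k)=0$ in $G$. Put
\[
\bv e_k=-\nabla u_k,\qquad C^0_{kl}=\int_G\epsilon\,\bv e_k\cdot\bv e_l,\qquad
P(\bv E,\bv H)=\int_G\bv g\cdot(\bv E\times\bv H).
\]
Since $\dive\bv D=0$ in $G$, Gauss' theorem gives
$Q_k=\int_G\bv D\cdot\bv e_k$. Since $\phi-\sum V_lu_l$ vanishes on
$\partial G$, we have $\int_G\epsilon\bv E\cdot\bv e_k=\sum C^0_{kl}V_l$.
Inserting (\ref{mat}), and integrating by parts for the second form, we obtain
the exact result
\begin{equation}
Q_k-\sum_lC^0_{kl}V_l=P(\bv e_k,\bv H)
=\int_Uu_k\,(\bv g\cdot\bv j-2\bv\Omega_c\cdot\bv H).
\label{Q}
\end{equation}
The charge is thus fixed by the potentials and by the magnetic field {\em in
the gap}. By charge conservation, the charge which passes through the lead
between two stationary states is the difference of the values (\ref{Q}),
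however the change takes place.

To estimate $P$, fix an interior point $x_0$ and set
\[
f(x)=\inf_\zeta\Big[\beta\,\ell(\zeta)-\int_\zeta\bv g\cdot d\bv x\Big],
\]
where $\zeta$ runs over interior paths from $x_0$ to $x$. This is the
construction used for Ma\~n\'e's critical value~\cite{cipp}. The bracket is
non-negative on closed paths, so closing $\zeta$ by a fixed return path shows
that $f$ is finite. Extending $\zeta$ by a path $\zeta'$ from $x$ to $y$ gives
$f(y)-f(x)\le\beta\ell(\zeta')-\int_{\zeta'}\bv g\cdot d\bv x$. Hence $f$ is
locally Lipschitz, and $|\bv g+\nabla f|\le\beta$ almost everywhere.

Now let $\bv E=-\nabla\phi$ and $\bv H$ be any square integrable fields such
that $\phi$ is constant on each conductor and $\curl\bv H=0$ in $G$. If $\phi$
is smooth and constant near each conductor, then $f\nabla\phi$ has compact
support in $G$, and
\[
\int_G\nabla f\cdot(\nabla\phi\times\bv H)
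=\int_G\bv H\cdot\curl(f\nabla\phi)=0 .
\]
Every allowed $\phi$ is a limit of such functions in the Sobolev space $H^1$,
and $\nabla f$ is bounded, so the left-hand side always vanishes. Therefore $P$
is unchanged when $\nabla f$, or any other bounded gradient, is added to
$\bv g$. The Schwarz inequality and $\epsilon\mu\ge1$ now give
\begin{equation}
|P(\bv E,\bv H)|\le\beta\Big(\int_G\epsilon E^2\Big)^{1/2}
\Big(\int_G\mu H^2\Big)^{1/2}.
\label{P}
\end{equation}
Apply this to the difference of two states with equal potentials, taking
$\bv E=\sum v_k\bv e_k$ with $v=(C^0)^{-1}\Delta Q$. By (\ref{Q}),
\begin{equation}
\Delta Q\cdot(C^0)^{-1}\Delta Q\le\beta^2\int_G\mu\,|\Delta\bv H|^2 .
\label{gap}
\end{equation}
No magnetic law inside the conductors has been used. Inequality (\ref{gap})
therefore allows for hysteresis, for pinned vortices, and for magnets outside
the enclosure.

A bound in terms of the measured circuit constants requires the coupled
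problem, in which the induced electric field reacts on $\bv H$. Let $U$ now
contain the whole apparatus, with a wall which confines the magnetic flux. The
conductors may include London superconductors, occupying a closed region $S$ in
the interior of $U$, with penetration depth $\lambda$ between positive
constants. Outside $S$ they contain windings with prescribed current
$\sum I_p\bv j_p$. The distributions $\bv j_p=\curl\bv H_p$ are linearly
independent, and $\bv H_p$, $\bv j_p$ are square integrable.

We call a pair $(\bv E,\bv H)$ admissible, with data $(V,I)$, if $\bv E$,
$\bv H$ and $\curl\bv H$ are square integrable, $\bv E=-\nabla\phi$ with
$\phi=V_k$ on ${\cal M}_k$, and $\curl\bv H=\sum I_p\bv j_p$ outside $S$. The
admissible pairs form a Hilbert space with squared norm
$\|\bv E\|^2+\|\bv H\|^2$, where
\[
\|\bv E\|^2=\int_G\epsilon E^2,\qquad
\|\bv H\|^2=\int_U\mu H^2+\int_S\lambda^2|\curl\bv H|^2 .
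\]
The sum of the field energy
$\frac12\int(\bv E\cdot\bv D+\bv H\cdot\bv B)$ and the kinetic energy of the
supercurrent is
\begin{equation}
W[\bv E,\bv H]=\tfrac12\|\bv E\|^2+\tfrac12\|\bv H\|^2+P(\bv E,\bv H).
\label{W}
\end{equation}
Its critical points at fixed $(V,I)$ satisfy
\[
\int_G\bv D\cdot\nabla\delta\phi=0,\qquad
\int_U\bv B\cdot\delta\bv H+\int_S\lambda^2\bv j\cdot\curl\delta\bv H=0 .
\]
These are the remaining field equations in weak form. The first is
$\dive\bv D=0$ in $G$. In the second, gradients give $\dive\bv B=0$ and
$B_n=0$ on the wall, and variations supported in $S$ give the London equation
$\bv B+\curl(\lambda^2\bv j)=0$. The other variations state that the fluxoids
through any holes of $S$ or of the wall keep their switched-off values.

By (\ref{P}), $2W$ lies between $1-\beta$ and $1+\beta$ times the squared norm.
Hence for every $(V,I)$ there is exactly one stationary state. It minimizes
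(\ref{W}) and depends linearly on the data, so its energy is a quadratic form
\[
W(V,I)=\tfrac12V\cdot CV+V\cdot KI+\tfrac12I\cdot LI .
\]
Varying (\ref{W}) along $\bv e_k$ and $\bv H_p$ gives
$\partial W/\partial V_k=Q_k$ and
$\partial W/\partial I_p=\int\bv B\cdot\bv H_p$, which is the flux $\Phi_p$
linked with the winding. Thus
\begin{equation}
Q=CV+KI,\qquad\Phi=K^{T}V+LI .
\label{circuit}
\end{equation}
The positive definite matrices $C$ and $L$ are the capacitance and inductance
measured in the actual space-time. A single matrix $K$ describes both the
charge induced by a magnet, as in \cite{ak}, and the flux induced by a charged
capacitor, as in \cite{brady,forgan,nv}.

For every admissible pair, (\ref{P}) implies
\[
(1+\beta)W[\bv E,\bv H]-(1-\beta)W[-\bv E,\bv H]
=\beta\left(\|\bv E\|^2+\|\bv H\|^2\right)+2P\ge0 .
\]
Take for $(\bv E,\bv H)$ the stationary state with data $(V,I)$. Then
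$(-\bv E,\bv H)$ is admissible with data $(-V,I)$, so its energy is at least
$W(-V,I)$. It follows that $(1+\beta)W(V,I)\ge(1-\beta)W(-V,I)$, that is,
\[
-2V\cdot KI\le\beta\,(V\cdot CV+I\cdot LI).
\]
This holds with $V$ replaced by any real multiple of itself, and the
discriminant condition gives our main result. {\em For every apparatus in $U$
and all $V$, $I$,}
\begin{equation}
(V\cdot KI)^2\le\beta^2\,(V\cdot CV)(I\cdot LI).
\label{main}
\end{equation}
{\em In particular, the charges $Q=KI$ induced on grounded conductors satisfy}
\begin{equation}
\tfrac12\,Q\cdot C^{-1}Q\le\beta^2W,\qquad W=\tfrac12I\cdot LI .
\label{energy}
\end{equation}
The second statement follows on putting $V=C^{-1}KI$ in the first. The last
algebraic step is a form of Wielandt's inequality~\cite{hj}. Positivity of the
energy alone, the type of argument used for magnetoelectric
crystals~\cite{bhs}, would give $1$ in place of $\beta^2$.

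We next show that $\beta^2$ cannot be replaced by a smaller number. In three
dimensions a closed curve can be made smooth and simple with arbitrarily small
changes of its length $\ell$ and of $\tau=\oint\bv g\cdot d\bv x$. Choose such
a curve $\gamma$ with $\tau/\ell$ as close to $\beta$ as desired. A periodic
orthonormal frame along $\gamma$ defines right-handed cylindrical coordinates
$(\varrho,\chi,z)$, where $z$ is the arc length on $\gamma$. In the tube
$\varrho\le3\delta$ the metric $h_{ij}$ agrees with
$d\varrho^2+\varrho^2d\chi^2+dz^2$ up to a relative error $O(\delta)$. Let
$g_z(z)$, $g_A(z)$ be the components of $\bv g$ on $\gamma$, and $x^A$ the
transverse Cartesian coordinates. Subtracting the gradient of the
single-valued function $\int(g_z-\tau/\ell)\,dz+g_Ax^A$, which does not change
$P$, we may suppose that $\bv g=(\tau/\ell)\nabla z+O(\delta)$ in the tube.

Consider a coaxial cable along $\gamma$. Its core ${\cal M}_1$ is
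$\varrho\le\delta$, its gap is $\delta<\varrho<2\delta$, and the rest of $U$ is
${\cal M}_0$. Take $\epsilon=\mu=1$ and $S$ empty. Let $\eta(\varrho)$ equal
$1$ in the gap and fall linearly to zero across the two adjoining layers of
thickness $\delta^2/\ell$, and put
\[
\bv H_1=\frac{\eta(\varrho)}{2\pi}\nabla\chi,\qquad
\bv e_*=\frac{\nabla\varrho}{\varrho\ln2}\quad\mbox{in }G .
\]
The winding $\bv j_1=\curl\bv H_1$ carries unit current round the core and the
opposite current round the sheath. The trial pairs $(\bv e_*,0)$ and
$(0,\bv H_1)$ give
\begin{equation}
C\le\|\bv e_*\|^2=\frac{2\pi\ell}{\ln2}+O(\delta),\qquad
L\le\|\bv H_1\|^2=\frac{\ell\ln2}{2\pi}+O(\delta).
\label{LC}
\end{equation}
The field $\bv e_*$ minimizes the electrostatic energy in the flat metric, and
$\bv e_1$ minimizes it in $h_{ij}$. The two minima differ by $O(\delta)$, so
$\|\bv e_*-\bv e_1\|^2=\|\bv e_*\|^2-\|\bv e_1\|^2=O(\delta)$. The true field
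$\bv H$ for $V=0$, $I=1$ has $\|\bv H\|^2\le L/(1-\beta)=O(1)$. Hence
(\ref{Q}) and (\ref{P}) give
\[
K=P(\bv e_1,\bv H)=\frac\tau\ell\int_G\nabla z\cdot(\bv e_*\times\bv H)
+O(\delta^{1/2}).
\]
The integral does not involve the metric. By Amp\`ere's law it equals
\[
\int_0^\ell dz\int_\delta^{2\delta}\frac{d\varrho}{\varrho\ln2}
\oint H_\chi\,d\chi=\ell .
\]
Thus $K\to\tau=(T_+-T_-)/2$ as $\delta\to0$, while $LC\le\ell^2+O(\delta)$ by
(\ref{LC}). Together with (\ref{main}) this proves that {\em in every
laboratory with $\beta<1$}
\begin{equation}
\sup_{\rm apparatus}\frac{|K|}{\sqrt{LC}}
=\sup_\gamma\frac{T_+-T_-}{T_++T_-}\,.
\label{sharp}
\end{equation}
For slow rotation, the response of such a wound capacitor is the principle of
Brady's gyroscope~\cite{brady}. Equation (\ref{sharp}) shows that no other
geometry, and no choice of the materials allowed above, does better than a thin
cable on the best path. It is necessary to include the capacitance in the
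bound: for a cable running $m$ times round $\gamma$, the ratio $K^2/L$ grows in
proportion to $m$, so $W$ alone does not limit $Q$.

The constant can be found exactly for a laboratory which rotates with angular
velocity $\Omega$ in the Kerr field. The metric is
\[
ds^2=-\alpha^2dt^2+\varpi^2(d\varphi+\bar\omega\,dt)^2
+\Sigma\left(dr^2/\Delta_K+d\theta^2\right),
\]
where $\Sigma=r^2+a^2\cos^2\theta$, $\Delta_K=r^2-2Mr+a^2$,
$A=(r^2+a^2)^2-a^2\Delta_K\sin^2\theta$, $\alpha^2=\Sigma\Delta_K/A$,
$\varpi^2=A\sin^2\theta/\Sigma$ and $\bar\omega=\Omega-2Mar/A$. Comparison with
(\ref{metric}) gives $\Lambda=\alpha^2-\varpi^2\bar\omega^2$,
$g_\varphi=\varpi^2\bar\omega/\Lambda$ and
$h_{\varphi\varphi}=\varpi^2\alpha^2/\Lambda^2$. So $\bv g$ is tangent to the
circles $r,\theta={\rm const}$ and has constant modulus
$\varpi|\bar\omega|/\alpha$ on each of them. One always has
$\beta\le\max|\bv g|$. For an axisymmetric region $U$ these circles give
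equality:
\begin{equation}
\beta=\max_U\frac{|A\Omega-2Mar|\sin\theta}{\Sigma\sqrt{\Delta_K}} .
\label{kerr}
\end{equation}
This is the greatest speed of the laboratory relative to the zero angular
momentum observers. It is less than $1$ whenever $\Lambda>0$ on $U$, so the
results hold for any spin and also inside the ergoregion.

A small laboratory has a much smaller constant. Let $U$ be a ball of radius
$R$, with normal coordinates $\bv x$ at its centre. The constant term and the
symmetric linear term in the Taylor expansion of $\bv g$ are gradients and drop
out of (\ref{beta}). This leaves $\bv g=\bv\Omega_c\times\bv x+O(R^2)$. The
leading term has its largest modulus on the equator, to which it is tangent,
and so
\begin{equation}
\beta=|\bv\Omega_c|R+O(R^2).
\label{ball}
\end{equation}

To separate the Lense--Thirring signal from that of ordinary rotation, we need
the accuracy of the approximation linear in $\bv g$. Consider one ungrounded
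conductor and one winding. Let $X=(\bv e_1,0)$ and $Y=(0,\bv H^0)$ be the
states of unit voltage and unit current for $\bv g=0$ and the same $h_{ij}$.
Their squared norms are the corresponding constants $C^0$ and $L^0$. Both are
orthogonal to the subspace $V=I=0$, whose orthogonal projector we call $\Pi$.
Write the energy (\ref{W}) of a pair $Z$ as $\frac12\langle Z,(1+J)Z\rangle$.
The operator $J$ is self-adjoint, exchanges electric and magnetic fields, and
has $\|J\|\le\beta$. With $T=\Pi J\Pi$, minimization gives
\[
K=\langle X,JY\rangle-\langle\Pi JX,(1+T)^{-1}\Pi JY\rangle .
\]
Here $\Pi JX$ is purely magnetic and $\Pi JY$ is purely electric, so only odd
powers of $T$ contribute to the geometric series. Therefore
\begin{equation}
\left|K-P(\bv e_1,\bv H^0)\right|\le\frac{\beta^3}{1-\beta^2}\sqrt{L^0C^0}.
\label{linear}
\end{equation}
The term $P(\bv e_1,\bv H^0)$ is linear in $\bv g$. In the metric (\ref{slow})
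let $K_{LT}$ be its part proportional to $\omega$, and let $\beta_{LT}$ be the
constant (\ref{beta}) of the corresponding part of $\bv g$. Then (\ref{P})
gives
\begin{equation}
|K_{LT}|\le\beta_{LT}\sqrt{L^0C^0},
\label{LT}
\end{equation}
and the cable shows as before that this constant is optimal.

We now return to the arrangement of \cite{ak}, a small conductor carrying no
current in a uniform field $\bv H_0$. From here on we work to first order in
$\bv\Omega_c$, with $\bv\Omega_c$ uniform, $h_{ij}$ flat and $\epsilon=\mu=1$.
The sample is connected to a grounded normal-metal shield which encloses a
volume $4\pi R^3/3$, and the magnet is far outside. By (\ref{Q}), with
$u=u_1$,
\[
Q=-2\,\bv\Omega_c\cdot\bv H_0\int u .
\]
The best shapes follow by the level-surface method of P\'olya and
Szeg\H{o}~\cite{ps}. Let $4\pi r_\sigma^3/3$ be the volume of $\{u>\sigma\}$.
On almost every level surface $\oint|\nabla u|=C^0$. The coarea formula and the
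Schwarz and isoperimetric inequalities give
\[
-4\pi r_\sigma^2\,\frac{dr_\sigma}{d\sigma}\ge\oint\frac1{|\nabla u|}
\ge\frac{(4\pi r_\sigma^2)^2}{C^0},
\]
whence $1/r_\sigma\ge1/R+4\pi\sigma/C^0$. Define $x\in(0,1)$ by
$C^0=4\pi Rx/(1-x)$. Then
$\int u=\frac{4\pi}3\int_0^1r_\sigma^3\,d\sigma\le\frac{2\pi}3R^3x(1+x)$, and
\begin{equation}
\frac{Q^2}{C^0}\le\frac{4\pi}9\,(\bv\Omega_c\cdot\bv H_0)^2R^5\,x(1-x)(1+x)^2 .
\label{uniform}
\end{equation}
Equality holds for concentric spheres with ratio of radii $x$. The right-hand
side is greatest when $4x^2=1+x$. Hence {\em among all samples and shields of
given enclosed volume, concentric spheres with $x=(1+\sqrt{17})/8$ maximize
$Q^2/C^0$.} For $\bv H_0$ along $\bv\Omega_c$ they give
$Q^2/2C^0\approx0.21\,\beta^2W$, where $\beta$ and $W$ refer to the interior of
the shield.

The charge exchanged at the superconducting transition can also be calculated.
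Let the sample be an ellipsoid with volume ${\cal V}$ and semi-axes $b_i$ much
larger than the penetration depth. Denote by ${\cal E}_s$ the confocal solid
ellipsoid with semi-axes $(b_i^2+s)^{1/2}$, and by $R_s$ their product. Let the
shield be the surface of ${\cal E}_{s_1}$. We use the following classical
results~\cite{ll8}. A uniform magnetization $\bv m$ of ${\cal E}_s$ produces
inside it the uniform field with components $-n_i(s)m_i$, where
\[
n_i(s)=\frac{R_s}2\int_s^\infty\frac{ds'}{(b_i^2+s')R_{s'}},\qquad
\sum_in_i(s)=1 .
\]
The potential $u$ is the average of the characteristic functions of the
${\cal E}_s$, $0<s<s_1$, with weight proportional to $ds/R_s$; we denote this
average by $\langle\ \rangle$. Finally, in the Meissner state the field outside
the sample is $\bv H_0-\nabla\psi$, where $\psi$ is the potential of the
magnetization $m_i=-H_{0i}/(1-n_i)$ of the sample and $n_i=n_i(0)$.

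Only the field in the gap enters $P$. We may therefore continue $-\nabla\psi$
into the sample as a gradient and integrate by parts as in (\ref{Q}). The
charges in the superconducting and normal states then differ by
$Q_{sc}-Q_n=2\bv\Omega_c\cdot\int u\nabla\psi$. The interaction of two
magnetized bodies is symmetric, and the sample lies in the uniform interior
field of ${\cal E}_s$, so $\int_{{\cal E}_s}\partial_i\psi={\cal V}n_i(s)m_i$.
The charge gained on heating through $T_c$ is thus
\begin{equation}
\Delta Q=Q_n-Q_{sc}
=2{\cal V}\sum_i\Omega_{ci}H_{0i}\frac{\langle n_i(s)\rangle}{1-n_i}.
\label{dQ1}
\end{equation}
For a distant shield put $Y_0=\int_0^\infty ds/R_s=8\pi/C^0$ and
$Y_i=2n_i/(b_1b_2b_3)$. Exchanging the order of integration gives
\[
\langle n_i(s)\rangle=\frac1{2Y_0}\int_0^\infty\frac{s\,ds}{(b_i^2+s)R_s}
=\frac{Y_0-b_i^2Y_i}{2Y_0}.
\]
These three numbers add up to $1$, so $Y_0=\sum b_i^2Y_i$. With $j,k$ the two
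indices other than $i$, (\ref{dQ1}) becomes
\begin{equation}
\Delta Q=\frac{C^0}3\sum_i\Omega_{ci}H_{0i}\,
\frac{b_j^2n_j+b_k^2n_k}{n_j+n_k}.
\label{dQ}
\end{equation}

The bulk density alone would suggest
$\Delta Q=-2{\cal V}\,\bv\Omega_c\cdot\bv H_0$. For a sphere in any concentric
shield, (\ref{dQ1}) gives instead
$\Delta Q=+{\cal V}\,\bv\Omega_c\cdot\bv H_0$, {\em of opposite sign and half
the size}. Nor is the charge in general proportional to the volume. A thin disc
of radius $b$, normal to $\bv H_0$, has $C^0=8b$ and
$\Delta Q=\frac83b^3\,\bv\Omega_c\cdot\bv H_0$. This is $2/\pi$ times the value
for a sphere of the same radius, provided the field is weak enough for the disc
to be in the Meissner state.

For the Earth we take, as in \cite{ak},
$\omega=0.6\times10^{-9}\,\Omega\approx4.4\times10^{-14}\,{\rm s}^{-1}$ and a
field $B_0=10^3\,$G. To leading order in $M/r$, the Lense--Thirring part of
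$\bv\Omega_c$ has modulus $\frac12\omega(1+3\cos^2\theta)^{1/2}\le\omega$. Its
contribution to the charge exchanged by a sphere is at most
$\epsilon_0\omega B_0{\cal V}$ in SI units, or $4\times10^{-32}\,$C per cubic
centimetre. With the relaxation time $10^{-8}\,$s assumed in \cite{ak}, a sample
of $1\,{\rm cm}^3$ gives $4\times10^{-24}\,$A, which is about $10^{-14}$ in
Gaussian units. The current $10^{-14}\,$A quoted there, with no sample size
stated, would need a sphere of more than $2\times10^3\,{\rm m}^3$.

For any apparatus within a ball of radius $1\,$m, (\ref{ball}) gives
$\beta\approx2.4\times10^{-13}$ and $\beta_{LT}\le1.5\times10^{-22}$. The
remainder in (\ref{linear}), of order $\beta^3\sim10^{-38}$, is negligible. A
field of $10^3\,$G filling the ball stores $1.7\times10^4\,$J. With this
energy, (\ref{LT}) limits the Lense--Thirring charge to
\[
Q_{LT}^2/2C\le4\times10^{-40}\,{\rm J},
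\]
or $|Q_{LT}|<10^{-24}\,$C for $C=1\,$nF. This limit concerns the signal between
stationary states; noise and measurements with oscillating fields are separate
questions. Within that class of experiments it can be raised only by storing
more energy or by enlarging the laboratory.

\end{document}
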